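# The Wegner estimate for sign-changing alloy-type models by a single translation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leonhardt, Peyerimhoff, Tautenhahn and Veselić proved a Wegner estimate for alloy-type models with an exponentially decaying single-site potential of arbitrary sign. We give one short proof for both the lattice and the continuum, with the same exponents and the same set of averaged variables. A translation of the couplings raises every eigenvalue and changes the law of the couplings only slightly. This bounds the density of each eigenvalue, and it remains to count eigenvalues. We use no spectral averaging, differentiation of eigenvalues, or smoothing of the density.

## 1. The theorem

Write $\|\cdot\|$ for the maximum norm on $\mathbb R^d$, and put
$$Q_l=[-l,l]^d\cap\mathbb Z^d,\qquad \Lambda_l=(-l,l)^d,\qquad (u*\omega)(x)=\sum_k u(x-k)\,\omega_k .$$
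The hypotheses are those of [1]. The function $u:\mathbb Z^d\to\mathbb R$ is not identically zero and satisfies
$$|u(k)|\le Ce^{-\alpha\|k\|_1}\tag{1}$$
for some $C,\alpha>0$. The couplings $\omega_k$, $k\in\mathbb Z^d$, are i.i.d. Their law $\mu$ is supported in $[-B,B]$ and has a density $\rho$ of finite total variation $\|\rho\|_{\rm Var}=|D\rho|(\mathbb R)$.

**Lattice model.** Here $H^l_\omega$ is the restriction to $\ell^2(Q_l)$ of $-\Delta+V_\omega$, where $\Delta$ is the discrete Laplacian and $V_\omega=u*\omega$. For this model we put $r=0$ and $\kappa=1$.

**Continuum model.** Let $w\in L^p(\mathbb R^d)$ have compact support, with $p=2$ for $d\le3$ and $p>d/2$ for $d\ge4$. Assume $w\ge\kappa\mathbf 1_{(-1/2,1/2)^d}$ with $\kappa>0$, and put $r=\sup\{\|x\|:w(x)\ne0\}$. The single-site potential is $U=\sum_j u(j)w(\cdot-j)$, and
$$V_\omega=\sum_k\omega_kU(\cdot-k)=\sum_j(u*\omega)(j)\,w(\cdot-j).\tag{2}$$
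Let $V_0$ be periodic and infinitesimally bounded with respect to $\Delta$. Then $H^l_\omega=-\Delta+V_0+V_\omega$ on $L^2(\Lambda_l)$, with Dirichlet or periodic boundary conditions.

**The exponent and the averaging radius.** For $\gamma\in\mathbb N_0^d$ let $m_\gamma=\sum_j j^\gamma u(-j)$. Up to powers of $i$, these moments are the derivatives at $0$ of the nonzero real-analytic function
$$\hat u(\theta)=\sum_j u(-j)e^{i\theta\cdot j},$$
so they do not all vanish. Fix any multi-index $\beta$ that is minimal, in the componentwise order, among those with $m_\beta\neq0$. Put $c=m_\beta$, $N=\|\beta\|_1$, and
$$R_L=\max\left\{2L+\frac2\alpha\ln\frac{2\cdot3^dC}{|c|(1-e^{-\alpha/2})},\ \frac{8(d+N)^2}{\alpha^2}\right\}.\tag{3}$$

Our $\beta$ and $c$ are the $I_0$ and $c_u$ of [1]. There they are defined by derivatives of $\sum_j u(-j)z^j$ at $z=(1,\dots,1)$, which replaces $j^\gamma$ by a product of falling factorials. That product equals $j^\gamma$ plus componentwise lower monomials, so the definitions agree.

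Let $\lambda_1(\omega)\le\lambda_2(\omega)\le\cdots$ be the eigenvalues of $H^l_\omega$, and let $P_I(H^l_\omega)$ be its spectral projection for $I$. The symbols $\mathbb P_\Gamma$ and $\mathbb E_\Gamma$ refer to integration over the $\omega_k$ with $k\in\Gamma$ only. The other couplings are frozen at arbitrary values in $\operatorname{supp}\mu$.

**Theorem 1.** *In either model, let $l>0$, $\Gamma=Q_{R_{l+r}}$ and $I=[E_1,E_2]$.*

*(a) There is a constant $K$, depending only on the single-site data, such that for every $n$*
$$\mathbb P_\Gamma(\lambda_n\in I)\le K\,\|\rho\|_{\rm Var}\,|I|\,(2l+1)^{d+N}.$$

*(b) We have*
$$\mathbb E_\Gamma\operatorname{Tr}P_I(H^l_\omega)\le K\,A(E_2)\,\|\rho\|_{\rm Var}\,|I|\,(2l+1)^{2d+N}.$$
*On the lattice $A=1$. In the continuum $A(E)=K'(1+E_+)^{d/2}$, where $E_+=\max(E,0)$ and $K'=K'(U,V_0,B)$.*

*(c) In the continuum one may also take $A(E)=K''e^{E}$, with $K''$ independent of $l$, $I$ and the frozen couplings. This holds for all $l>0$ under Dirichlet conditions. Under periodic conditions it holds for all $l\ge l_0$, for any fixed $l_0>0$, and for all $l>0$ if $V_0+V_\omega$ is uniformly bounded below.*

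Part (b) on the lattice and part (c) are the main result of [1], namely its Theorems 2.3 and 2.2. Part (c) leaves out only periodic boxes with $l\to0$ and a potential unbounded below. In that case the bound with $e^{E_2}$ is false in general (Section 4), while (b) still holds. The localization theorems of [1] are applications of the Wegner estimate and are not reproved here.

## 2. Previous proofs and what is new

Veselić [2] proved lattice estimates of this type when $u$ has finite support, when $\sum u\ne0$, or when $d=1$. Kostrykin and Veselić [3] treated classes of compactly supported potentials in the continuum. The general theorem is due to [1], following a 2011 preprint of Peyerimhoff, Tautenhahn and Veselić. I know of no later simplification. The lattice results of Krüger [4] and of Elgart, Shamis and Sodin [5] allow rougher laws, but give a weaker bound or require finite support, respectively.

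The proofs in [1, 2, 3] first find a vector $t$ for which $V_t$ is positive on the box. They then turn this positivity into a Wegner estimate in one of two ways.

- In [1, 3], a change of variables makes $t$ a coordinate direction. One applies the spectral averaging theorem of Combes and Hislop [6], differentiates the transformed joint density, and passes to densities of bounded variation by mollification. In the continuum the trace must first be reduced to local terms, using Neumann heat traces on unit cubes.
- In [2], which concerns only the lattice, one differentiates the eigenvalues, inserts a smooth switch function, integrates by parts, and bounds a spectral shift function.

**The main simplification is that Lemma 2 below replaces both arguments.** It is an elementary inequality for product measures and involves no operators. The lattice proof then needs only the min–max principle. The continuum proof also needs a crude eigenvalue count, which we derive from the textbook form bound for the potential. The argument yields more than the statement in [1]: the bound (a) for individual eigenvalues, and the factor $(1+E_+)^{d/2}$ in (b).

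For $t$ we use the truncated monomial of [1, 2], since the radius (3) was designed for it. We prove its properties in full. The binomial theorem replaces the generating-function computation of [1], and the tail estimate is theirs. Section 5, which is not needed for Theorem 1, shows that a cosine can replace the monomial and also handles power-law decay.

Trading a shift of the energy for a shift of the potential goes back to Wegner [7]. Treating the eigenvalues one at a time and then counting them is Stollmann's scheme [8] (see also [9]). His lemma requires monotonicity in every coupling, which fails here, whereas Lemma 2 requires growth in just one direction. The use of total variation to prove anti-concentration is a known probabilistic idea; see Chatterjee [10].

## 3. Proof of Theorem 1

### Step 1. Translation

**Lemma 2.** *Let $\Gamma$ be finite and $t\in\mathbb R^\Gamma$. Let $g:\mathbb R^\Gamma\to\mathbb R$ be a Borel function with $g(\omega+st)\ge g(\omega)+s$ for all $\omega$ and all $s>0$. Then, for $I=[E_1,E_2]$,*
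$$\mathbb P_\Gamma(g\in I)\le\tfrac12\|\rho\|_{\rm Var}\,\|t\|_1\,|I| .$$

*Proof.* Let $f(\omega)=\prod_{k\in\Gamma}\rho(\omega_k)$ and $S=\{g\le E_2\}$, and take $s>|I|$. If $\omega+st\in S$, then $g(\omega)\le E_2-s<E_1$. Hence
$$\mathbb P_\Gamma(g\in I)\le\mathbb P_\Gamma(\omega\in S)-\mathbb P_\Gamma(\omega+st\in S)\le\tfrac12\|f-f(\cdot-st)\|_{L^1}.$$
Translating one coordinate at a time gives
$$\|f-f(\cdot-st)\|_{L^1}\le\sum_{k\in\Gamma}\|\rho-\rho(\cdot-st_k)\|_{L^1}\le s\,\|t\|_1\|\rho\|_{\rm Var}.$$
The last inequality follows by integrating $|\rho(x+a)-\rho(x)|\le|D\rho|\big((x,x+a]\big)$, valid for $a>0$ and almost every $x$. Now let $s\downarrow|I|$. ∎

### Step 2. The direction

**Lemma 3.** *Let $L>0$ and $R=R_L$. Put $t_k=2k^\beta/c$ for $k\in Q_R$, and $t_k=0$ otherwise. Then $u*t\ge1$ on $Q_L$.*

*Proof.* By the binomial theorem and the minimality of $\beta$,
$$\sum_{k\in\mathbb Z^d}k^\beta u(x-k)=\sum_j(x+j)^\beta u(-j)=\sum_{\gamma\le\beta}\binom\beta\gamma x^{\beta-\gamma}m_\gamma=c .$$
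For an integer $n>R$, at most $(3n)^d$ sites have $\|k\|=n$. The second entry in (3) gives $n^{d+N}\le e^{(d+N)\sqrt n}\le e^{\alpha n/2}$. So for $x\in Q_L$,
$$\sum_{k\notin Q_R}|k^\beta u(x-k)|\le\sum_{n>R}3^dn^{d+N}Ce^{\alpha(L-n)}\le\frac{3^dCe^{\alpha L-\alpha R/2}}{1-e^{-\alpha/2}}\le\frac{|c|}2,$$
where the last step uses the first entry in (3). Thus $|(u*t)(x)-2|\le1$. ∎

### Step 3. Each eigenvalue has a bounded density

Take $t$ from Lemma 3 with $L=l+r$. It is supported in $\Gamma$.

On the lattice, $V_t\ge1=\kappa$ on $Q_l$. In the continuum, only sites $j\in Q_L$ contribute to the last sum in (2) when $x\in\Lambda_l$. Since $w\ge0$, we get
$$V_t(x)\ge\sum_j w(x-j)\ge\kappa\quad\text{for almost every }x\in\Lambda_l .$$
In both models, therefore, $H^l_{\omega+st/\kappa}\ge H^l_\omega+s$ as quadratic forms, for every bounded sequence $\omega$ and every $s>0$. The min–max principle gives
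$$\lambda_n(\omega+st/\kappa)\ge\lambda_n(\omega)+s .$$
It also expresses $\lambda_n$ as an infimum of continuous functions of $(\omega_k)_{k\in\Gamma}$, so $\lambda_n$ is Borel. By Lemma 2,
$$\mathbb P_\Gamma(\lambda_n\in I)\le\frac{\|t\|_1}{2\kappa}\,\|\rho\|_{\rm Var}\,|I| .\tag{4}$$
Now $\|t\|_1\le2|c|^{-1}R_L^N(2R_L+1)^d$ and $R_L\le2l+\mathrm{const}$. This proves (a).

### Step 4. Counting eigenvalues

We sum (a) over $n$. On the lattice there are at most $(2l+1)^d$ eigenvalues, so **the lattice theorem is proved**.

In the continuum we must bound the number of indices $n$ for which $\lambda_n$ can lie in $I$. If all $|\omega_k|\le B$, then
$$|V_0+V_\omega|\le W:=|V_0|+B\|u\|_1\sum_jw(\cdot-j).$$
We use two textbook facts. A uniformly locally $L^p$ function, with $p$ as above, is infinitesimally $\Delta$-bounded [11, Theorem XIII.96]. An infinitesimally $\Delta$-bounded potential is infinitesimally form bounded [11, Theorem X.18]. Hence there is $b=b(U,V_0,B)\geq0$ with
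$$\int_{\mathbb R^d} W|\phi|^2\le\frac{1}{4\cdot 3^d}\|\nabla\phi\|_2^2+b\|\phi\|_2^2\qquad\text{for all }\phi\in H^1(\mathbb R^d).\tag{5}$$

Let $\psi$ belong to the periodic form domain on $\Lambda_l$, which contains the Dirichlet form domain. Extend $\psi$ periodically and multiply it by $\min\{1,(2-\|x\|/l)_+\}$. This cutoff equals $1$ on $\Lambda_l$, has gradient at most $1/l$, and is supported in $3^d$ period cells. Applying (5) to the product gives, with norms taken on $\Lambda_l$,
$$\int_{\Lambda_l}W|\psi|^2\le\tfrac12\|\nabla\psi\|_2^2+\big(\tfrac12l^{-2}+3^db\big)\|\psi\|_2^2 .$$
By min–max, for either boundary condition,
$$\lambda_n(\omega)\ge\tfrac12\sigma_n-\tfrac12l^{-2}-3^db .\tag{6}$$
Here $\sigma_n$ lists in increasing order the eigenvalues $\pi^2\|q\|_2^2/l^2$, $q\in\mathbb Z^d$, of $-\Delta$ with periodic conditions. So $\lambda_n(\omega)\le E$ is possible only if
$$n\le\#\{q\in\mathbb Z^d:\pi^2\|q\|_2^2\le1+2l^2(E+3^db)\}\le K'(1+E_+)^{d/2}(2l+1)^d .$$
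Summing (a) over these $n$, with $E=E_2$, proves (b).

In each case listed in (c) there is a uniform lower bound $\lambda_1\ge-b_0$. For Dirichlet conditions it follows from (5) on extending $\psi$ by zero. For $l\ge l_0$ it follows from (6). For potentials uniformly bounded below it is immediate. The trace therefore vanishes if $E_2<-b_0$. For $E\ge-b_0$ we have $(1+E_+)^{d/2}\le\mathrm{const}\cdot e^E$, so (c) follows from (b). ∎

## 4. The constant in the continuum statement

The constant in [1, Theorem 2.2] is written $C_{\rm W}(U)$. Two qualifications left implicit there are unavoidable.

First, the constant must also depend on $V_0$ and on the support of $\mu$, as does the constant that [1] imports from [3]. Replacing $V_0$ by $V_0-a$ and $I$ by $I-a$ leaves the trace unchanged but multiplies $e^{E_2}$ by $e^{-a}$. For $U=\mathbf 1_{(-1/2,1/2)^d}$, translating $\mu$ has the same effect.

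Second, for periodic conditions and singular potentials, the constant must depend on a minimal length $l_0$. The proof in [1] begins by fixing such a length. To see that it is needed, take $d=1$, $U=\mathbf 1_{(-1/2,1/2)}$, $\mu$ uniform on $[0,1]$, and the locally square-integrable potential $V_0(x)=-\operatorname{dist}(x,\mathbb Z)^{-1/4}$. For $l<1/2$ we have $\lambda_1=e_l+\omega_0$ with $e_l$ deterministic. The constant test function gives $e_l\le-\frac43l^{-1/4}$. The interval $I=[e_l,e_l+1]$ always contains an eigenvalue, yet $e^{E_2}|I|\to0$ as $l\to0$.

## 5. A direction without moments

If one does not insist on the particular radius (3), Step 2 can be done with a long plane wave. Let $T(h)=\sum_{\|j\|>h}|u(j)|$.

**Theorem 4.** *Replace (1) by the following assumption: $u\in\ell^1(\mathbb Z^d;\mathbb R)$, and there are $\nu\ge0$, $c_0>0$ and $v\in\mathbb R^d$ such that*
$$|\hat u(\tau v)|\ge c_0\tau^\nu\ \text{ for all small }\tau>0,\qquad T(h)=o(h^{-\nu})\ \text{ as }h\to\infty.\tag{7}$$
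*Then Theorem 1 holds with $\nu$ in place of $N$ and with $\Gamma=Q_{l+o(l)}$ as $l\to\infty$. If (1) also holds, one can take $\Gamma=Q_{l+O(\log(2+l))}$.*

*Proof.* After rescaling $v$ and $c_0$, we may assume that $\|v\|_1\le1$ and that the lower bound in (7) holds for $0<\tau\le1$. Put $L=l+r+1$ and $\theta=v/L$. Let $h$ be the least nonnegative integer with $T(h)\le c_0L^{-\nu}/4$. Then $h$ is nondecreasing in $L$ and is $o(L)$. Under (1) it is $O(\log(2+l))$.

Put $\Gamma=Q_{L+h}$ and
$$t_k=4\operatorname{Re}\frac{e^{i\theta\cdot k}}{\hat u(\theta)}\quad(k\in\Gamma),\qquad t_k=0\quad(k\notin\Gamma).$$
Since $u$ is real and $\sum_ku(x-k)e^{i\theta\cdot k}=\hat u(\theta)e^{i\theta\cdot x}$, we have for $x\in Q_L$
$$(u*t)(x)\ge4\cos(\theta\cdot x)-\frac{4T(h)}{|\hat u(\theta)|}\ge4\cos1-1>1 .$$
Also $\|t\|_1\le4c_0^{-1}L^\nu|\Gamma|\le\mathrm{const}\cdot(2l+1)^{d+\nu}$. The proof of (4) and Step 4 use no decay of $u$ beyond summability, so they apply unchanged. ∎

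Condition (7) holds whenever $\nu$ is the lowest order of a nonzero moment of $u$ and $\sum_j\|j\|^\nu|u(j)|<\infty$. Indeed, $\hat u$ is then $C^\nu$, and its Taylor polynomial of order $\nu$ at $0$ is nonzero and homogeneous of degree $\nu$. Choose $v$ where this polynomial does not vanish, and note that $h^\nu T(h)\le\sum_{\|j\|>h}\|j\|^\nu|u(j)|\to0$.

This covers every nonzero $u$ satisfying (1), with some $\nu\le N$. Thus for exponentially decaying potentials it suffices to average over the box and a belt of logarithmic width.
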